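\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\dang}{\operatorname{dang}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Typical structure of hereditary graph families\\ without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norin and Yuditsky proved that almost every graph in a hereditary family with coloring number $l$ splits into $l$ parts avoiding any given finite set of ``dangerous'' induced subgraphs, provided that the family is apex-free and satisfies a smoothness condition. We remove both hypotheses. In every hereditary family such a partition exists after deleting a bounded number of vertices (none in the apex-free case), for all orders $n$ outside a set of density zero. No orders are exceptional under their smoothness condition, or for finitely generated apex-free families. In general exceptional orders do occur: we construct a finitely generated family in which, for infinitely many $n$, more than $n^{1/10}$ vertices must be deleted from a typical graph. Thus the structure theorem of Balogh, Bollob\'as and Simonovits extends from monotone to hereditary families for almost all $n$, but not for all $n$.
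\end{abstract}

\section{Introduction}

A family of graphs is \emph{hereditary} if every graph isomorphic to an induced subgraph of a member is again a member, and \emph{monotone} if the same is true of all subgraphs. It is \emph{finitely generated} if it is defined by finitely many forbidden induced subgraphs. We write $\mc F^n$ for the set of members of $\mc F$ with vertex set $[n]$, and put $h(\mc F,n)=\log_2|\mc F^n|$. The question of what a typical member of $\mc F^n$ looks like goes back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}.

Let $\mc H(s,t)$ consist of the graphs that can be partitioned into $s$ stable sets and $t$ cliques. The \emph{coloring number} $\chi_c(\mc F)$ is the largest $l$ such that $\mc F$ contains some $\mc H(s,l-s)$. We exclude the family of all graphs, so $\chi_c(\mc F)$ is finite. A \emph{$(\mc T,l,c)$-approximation} of a graph is a partition of all but at most $c$ of its vertices into $l$ sets, each inducing a graph in $\mc T$. For $c=0$ we speak of a \emph{$(\mc T,l)$-partition}.

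Let $l=\chi_c(\mc F)$. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} showed that almost every graph in $\mc F$ has a $(\mc T,l,n^{1-\eps})$-approximation, where $\mc T$ is a family with only $2^{o(n^2)}$ members of order $n$. For one forbidden graph $H$, Reed~\cite{Reed} obtains parts which certify $H$-freeness, again after deleting $o(n)$ vertices. For monotone families a bounded number of deletions is enough. Call a graph $H$ \emph{reduced} if, for some $s$, the family $\mc F$ contains every graph that can be partitioned into an induced subgraph of $H$, $s$ stable sets and $l-1-s$ cliques. Otherwise $H$ is \emph{dangerous}. The two families so defined are denoted by $\red(\mc F)$ and $\dang(\mc F)$.

\begin{thm}[\cite{BBS}]\label{t:BBS}
If $\mc F$ is monotone and finitely generated, then for some $c$ almost every graph in $\mc F$ has a $(\red(\mc F),\chi_c(\mc F),c)$-approximation.
\end{thm}

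Norin and Yuditsky~\cite{NY1} proved an analogue for hereditary families, with $c=0$, under two hypotheses: the family is apex-free, and an associated family is smooth (Theorem~\ref{t:NY} below). They suggested that the first hypothesis could be traded for a bounded number of deleted vertices, and that reasonable families should be smooth. One would therefore hope that Theorem~\ref{t:BBS} holds for all finitely generated hereditary families. Our results settle this.

\begin{thm}\label{t:intro}
Let $\mc F$ be a finitely generated hereditary family with $l=\chi_c(\mc F)\ge2$. There are a constant $c$ and a set $E\subseteq\mathbb N$ of density zero such that the proportion of graphs in $\mc F^n$ with a $(\red(\mc F),l,c)$-approximation tends to $1$ as $n\to\infty$ outside $E$. There are such families $\mc F$ for which $E$ must be infinite, whatever the value of $c$.
\end{thm}

Section~\ref{s:statements} collects the tools we need and states our results in full. They cover all hereditary families and give broad conditions under which $E$ is empty. The structure theorem is proved in Section~\ref{s:structure}, and the examples are constructed in Section~\ref{s:examples}.

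\section{Structure theorems and their limits}\label{s:statements}

\subsection{Terminology and notation}

We mostly follow~\cite{NY1}. Logarithms are to base $2$. The families of edgeless and of complete graphs are $\mc S$ and $\mc C$. The family of graphs with no induced subgraph in $\mc K$ is $\Forb(\mc K)$, and $\mc P(\mc T,l)$ is the family of graphs with a $(\mc T,l)$-partition. We write $\mc F_1\vee\mc F_2$ for the family of disjoint unions of a graph in $\mc F_1$ and a graph in $\mc F_2$. A set of vertices is \emph{homogeneous} if it is a clique or a stable set; these are its two possible \emph{types}.

A \emph{bigraph} is a bipartite graph with a specified bipartition. A graph \emph{contains} a bigraph $J$ if the edges between some two disjoint vertex sets form a copy of $J$, the edges inside these sets being ignored. Otherwise it is \emph{$J$-free}, and $\Forb(J)$ is the family of $J$-free graphs. Containment of a multipartite graph with specified parts is defined in the same way. A \emph{half graph} is a bigraph on $a_1,\dots,a_d$ and $b_1,\dots,b_d$ in which $a_ib_j$ is an edge exactly when $i\le j$. A family \emph{excludes a half graph} if all its members are $J$-free for one half graph $J$.

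A \emph{substar} is a subgraph of a star. The family $\mc F$ is \emph{apex-free} if some substar and some complement of a substar are dangerous. In that case, for each $0\le s\le l=\chi_c(\mc F)$, some graph outside $\mc F$ lies in $\mc H(s,l-s)$ after the deletion of one vertex. The family $\mc F$ is \emph{smooth} if $h(\mc F,n)-h(\mc F,n-1)\ge(1-1/l-o(1))n$.

\subsection{The Alon--Balogh--Bollob\'as--Morris theorem and other tools}

\begin{thm}[{\cite[Theorems 1 and 2, Lemma 7]{ABBM}}]\label{t:ABBM}
Let $\mc F$ be hereditary, $l=\chi_c(\mc F)\ge1$ and $\alpha=1-1/l$. There are $\eps>0$, a bigraph $J$ and an $(l+1)$-partite graph $J_*$ such that
\begin{itemize}
\item[(i)] $\alpha n^2/2-O(n)\le h(\mc F,n)\le\alpha n^2/2+O(n^{2-\eps})$;
\item[(ii)] almost every graph in $\mc F^n$ has a $(\Forb(J),l,n^{1-\eps})$-approximation, and moreover $h(\Forb(J),n)=o(n^2)$;
\item[(iii)] no graph in $\mc F$ contains $J_*$.
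\end{itemize}
\end{thm}

\begin{lem}[{\cite[Lemma 10]{ABBM}}]\label{l:packing}
For all $\eta>0$ and $t$ there are $b$ and $\zeta>0$ with the following property. Among any $b$ subsets of a finite set $X$ which pairwise differ in at least $\eta|X|$ elements, there are $t$ such that each of their $2^t$ Boolean atoms has at least $\zeta|X|$ elements.
\end{lem}

A \emph{cell} of a vertex set $X$ is the set of all vertices of $X$ with prescribed adjacency to some given vertices, its \emph{parameters}. The next lemma is the construction of ``good sets'' of Malliaris and Shelah~\cite{MS}.

\begin{lem}\label{l:good}
For every half graph $J$ there is $D$ with the following property. If $G$ is $J$-free, $X\subseteq V(G)$ and $0<\eps<1/2$, then $X$ has a cell $S$ with at most $D$ parameters such that $|S|\ge\eps^D|X|$, and every vertex of $G$ has at most $\eps|S|$ neighbors or at most $\eps|S|$ non-neighbors in $S$.
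\end{lem}

\begin{proof}
Starting from $X$, split each cell that fails the last condition by a vertex witnessing the failure. Each piece has more than an $\eps$ fraction of its parent. By \cite[Lemma 6.7.9]{Hodges}, in a $J$-free graph a complete binary tree of such splittings into non-empty sets has bounded depth.
\end{proof}

We also use Shearer's inequality~\cite{CGFS}: if $\mc A\subseteq\{0,1\}^X$ and the sets $X_1,\dots,X_m$ cover each element of $X$ at least $r$ times, then $|\mc A|^r$ is at most the product of the sizes of the projections of $\mc A$ to the $X_i$.

\subsection{Typical structure of general hereditary families}

The following is the main theorem of~\cite{NY1}.

\begin{thm}[{\cite[Theorem 2.6]{NY1}}]\label{t:NY}
Let $\mc F$ be hereditary with $l=\chi_c(\mc F)\ge2$, and let $\mc T=\Forb(\mc K)$ for a finite $\mc K\subseteq\dang(\mc F)$. If $\mc F$ is apex-free and $\mc P(\mc T,l)\cap\mc F$ is smooth, then almost every graph in $\mc F$ has a $(\mc T,l)$-partition.
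\end{thm}

Our first main result needs neither hypothesis.

\begin{thm}\label{t:main}
Let $\mc F$ be hereditary with $l=\chi_c(\mc F)\ge2$, and let $\mc T=\Forb(\mc K)$ for a finite $\mc K\subseteq\dang(\mc F)$. There are $c\ge0$, $\eps>0$ and $E\subseteq\mathbb N$ with $|E\cap[N]|=O(N^{1-\eps})$, such that the proportion of graphs in $\mc F^n$ with a $(\mc T,l,c)$-approximation tends to $1$ as $n\to\infty$ outside $E$.

If $\mc F$ is apex-free, one can take $c=0$. In addition, one can take $E=\emptyset$ if
\begin{itemize}
\item[(a)] $\mc P(\mc T,l)\cap\mc F$ is smooth, or
\item[(b)] $\mc F$ is finitely generated and $\red(\mc F)$ excludes a half graph.
\end{itemize}
\end{thm}

Case (a) contains Theorem~\ref{t:NY} and gives the extension suggested in~\cite{NY1}, except that our $c$ may depend on $\mc K$ as well as on $\mc F$. For finitely generated families this makes no difference. Indeed, if $\mc F$ is defined by graphs with at most $m$ vertices, then minimal dangerous graphs have at most $lm$ vertices, so one finite $\mc K$ gives $\mc T=\red(\mc F)$. This also proves the first half of Theorem~\ref{t:intro}.

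Case (b) covers the families in Theorem~\ref{t:BBS} with $l\ge2$: for them $\red(\mc F)$ is monotone and misses some bipartite graph. It also removes the smoothness hypothesis from \cite[Corollary 2.7]{NY1}.

\begin{cor}
If $\mc F$ is finitely generated and apex-free, and $l=\chi_c(\mc F)\ge2$, then almost every graph in $\mc F$ has a $(\red(\mc F),l)$-partition.
\end{cor}

\begin{proof}
By Ramsey's theorem a large half graph contains a large half graph with homogeneous sides. If one side is stable, it contains every small substar as an induced subgraph. If both are cliques, it contains the complement of every small substar. So $\red(\mc F)$ excludes a half graph, and (b) applies.
\end{proof}

Our second main result shows that neither half of condition (b) can be omitted. Its first part also shows that smoothness cannot be omitted from Theorem~\ref{t:NY}.

\begin{thm}\label{t:examples}
\begin{itemize}
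\item[(i)] There is an apex-free hereditary family $\mc F$ with $\chi_c(\mc F)=2$ and $K_4\in\dang(\mc F)$ such that, along an infinite sequence of orders $n$, almost no graph in $\mc F^n$ has a $(\Forb(K_4),2,\frac15\log n)$-approximation.
\item[(ii)] There is a finitely generated hereditary family $\mc F$ with $\chi_c(\mc F)=2$ such that, along an infinite sequence of orders $n$, almost no graph in $\mc F^n$ has a $(\red(\mc F),2,n^{1/10})$-approximation.
\end{itemize}
\end{thm}

The family in (ii) has many forbidden subgraphs. We do not know whether $E$ can always be taken empty when there is only one.

\section{Typical structure via cheap sets: Proof of Theorem~\ref{t:main}}\label{s:structure}

\subsection{Brief outline}

We follow the scheme of~\cite{NY1}, whose authors credit ideas of Reed and Scott. Each vertex is assigned to a part in which its neighborhood is easy to describe, and a dangerous subgraph inside a part then yields a short description of the graph. Without apex-freeness we use Lemma~\ref{l:packing}, as in~\cite{ABBM}, to assign all but boundedly many vertices. Smoothness is replaced by an averaging argument, and in case (b) by a construction that adds vertices to a typical graph.

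Write $\alpha=1-1/l$ and $h(n)=h(\mc F,n)$, and take $J,J_*$ from Theorem~\ref{t:ABBM}. In case (b) we enlarge $\mc K$ so that $\mc T=\red(\mc F)$, and take $D$ from Lemma~\ref{l:good} for a half graph that $\mc T$ excludes. Otherwise let $D=0$. Let $k$ bound the orders of
\begin{itemize}
\item $J$, $J_*$ and the graphs in $\mc K$;
\item for each $K\in\mc K$ and each $s$, a graph outside $\mc F$ that splits into an induced subgraph of $K$, $s$ stable sets and $l-1-s$ cliques;
\item if $\mc F$ is apex-free, for each $s$, a graph outside $\mc F$ that lies in $\mc H(s,l-s)$ after the deletion of one vertex;
\item in case (b), the forbidden graphs defining $\mc F$.
\end{itemize}
Put
\[
\gamma=\frac{(6k^2)^{-D}}{12kl},\qquad \delta=\frac{2^{-k^2}\gamma}{2k}.
\]
We then choose $\eta$ small, $c$ large, $\xi$ small and $n$ large, in this order. We write $o_\xi(n)$ for a quantity bounded by $f(\xi)n$, where $f(\xi)\to0$ as $\xi\to0$.

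\subsection{Generic partitions}

A \emph{base} on a set $X$ is a family of disjoint ordered $k$-subsets of $X$. By Ramsey's theorem, all but $4^r$ vertices of any set can be covered by disjoint homogeneous $r$-sets. In particular, a large set $X$ has a base of at least $|X|/(3k)$ homogeneous sets of one type.

Let $G$ have between $(1-\xi)n$ and $n$ vertices. A partition $(X_1,\dots,X_l)$ of $V(G)$ is \emph{generic} if
\begin{itemize}
\item[(G1)] $|X_i|\le(1/l+\xi)n$ for every $i$;
\item[(G2)] for some set $A$ of at most $\xi n$ vertices, every $G[X_i\setminus A]$ is $J$-free;
\item[(G3)] whenever $\mc A_i$ is a base on $X_i$ of size at least $\xi n$ for each $i$, every $l$-partite graph with ordered parts of size $k$ is formed by the edges between some $A_1\in\mc A_1,\dots,A_l\in\mc A_l$.
\end{itemize}
This is a variant of the perfect approximations of~\cite{NY1}. By (G1), every part has at least $(1/l-l\xi)n$ vertices. So (G3) can be applied to only some of the parts, by choosing arbitrary bases on the others. Deleting vertices preserves (G1)--(G3).

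\begin{lem}\label{l:generic}
Almost every graph in $\mc F^n$ has a generic partition. No graph has more than $2^{o_\xi(n)}$ generic partitions.
\end{lem}

\begin{proof}
Take an approximation from Theorem~\ref{t:ABBM}(ii) and add the deleted vertices to any parts. Then (G2) holds, and there are $2^{o(n^2)}$ choices for the partition and the edges inside the parts. If (G1) fails, at most $\alpha n^2/2-\Omega(n^2)$ pairs of vertices lie in different parts.

Suppose that (G3) fails. The bases and the missing $l$-partite graph can be chosen in $2^{O(n\log n)}$ ways. Take a prime $q\in[\xi n/2,\xi n]$ and index $q$ members of each $\mc A_i$ as $A_{i,x}$ with $x\in\mathbb F_q$. The $q^2$ transversals $(A_{i,x+iy})_{i\in[l]}$ use disjoint sets of pairs of vertices, and each must avoid one configuration. So in both cases there are at most $2^{\alpha n^2/2-\Omega(n^2)}=o(|\mc F^n|)$ graphs.

Now let $(X_i)$ and $(X'_i)$ be generic partitions of one graph, with $A'$ as in (G2) for the second. By (G3), the $J$-free set $X'_j\setminus A'$ cannot contain $k\lceil\xi n\rceil$ vertices from each of two parts $X_i$. So $(X'_i)$ is determined by $(X_i)$, a map $[l]\to[l]$, and the locations of $O(\xi n)$ vertices.
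\end{proof}

Given a generic partition, call a vertex $v$ \emph{tame in $X_i$} if at least one of the following holds.
\begin{itemize}
\item[(T1)] At least $k$ other vertices $u$ satisfy $|(N(u)\triangle N(v))\cap X_i|\le\eta n$.
\item[(T2)] The set $X_i\setminus\{v\}$ does not contain $2\xi n$ disjoint homogeneous $2k$-sets in each of which $v$ has exactly $k$ neighbors.
\end{itemize}

\begin{lem}\label{l:tame}
Let $G\in\mc F$ have a generic partition. All but at most $c$ vertices are tame in some part, where $c=0$ if $\mc F$ is apex-free. All but at most $2\xi n$ vertices of $X_i$ are tame in $X_i$.
\end{lem}

\begin{proof}
A vertex that is tame in no part is within distance $\eta n$, on some part, of fewer than $lk$ other vertices. So if there are more than $c$ such vertices, at least $c/(lk)$ of them have neighborhoods that pairwise differ in more than $\eta n$ vertices on every part. Apply Lemma~\ref{l:packing} in $X_1$, then to the resulting subfamily in $X_2$, and so on. We obtain a $k$-set $Z$ and $\zeta>0$, independent of $\xi$, such that every adjacency pattern to $Z$ is shown by $\zeta n$ vertices of every part. Each part therefore has a base of size $\xi n$ with any prescribed edges to $Z$. By (G3), $G$ contains $J_*$, a contradiction.

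Similarly, if too many vertices of $X_i\setminus A$ failed (T1) in $X_i$, one application of Lemma~\ref{l:packing} would give a copy of $J$ in $G[X_i\setminus A]$. So only boundedly many do, which proves the last assertion.

Finally let $\mc F$ be apex-free, and suppose that $v$ fails (T2) in every part. In each part, $\xi n$ of the witnessing sets have the same type; say they are stable in $s$ parts. Take $H\notin\mc F$ with at most $k$ vertices and $H\setminus u\in\mc H(s,l-s)$. Each witnessing set contains an ordered $k$-set with any prescribed edges to $v$. So (G3) gives an induced copy of $H$ with $v$ in the role of $u$, a contradiction.
\end{proof}

\subsection{Cheap sets}

A set $Z$ with $1\le|Z|\le k$ is \emph{cheap} for a generic partition if there is an index $j$ such that
\begin{itemize}
\item every vertex of $Z$ is tame in some part other than $X_j$, and
\item some cell $S$ of $X_j\setminus Z$, with at most $D+k$ parameters, all outside $Z$, has a base of $\gamma n$ homogeneous sets of some type, but has no base of $\xi n$ sets of that type whose edges to $Z$ all follow a certain pattern.
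\end{itemize}
Here a \emph{pattern} is a bigraph between $Z$ and $[k]$.

\begin{lem}\label{l:nocheap}
Suppose that $G\in\mc F$ has a generic partition with no cheap set. Then $G$ has a $(\mc T,l,c)$-approximation $(Y_1,\dots,Y_l)$ in which every vertex of $Y_i$ is tame in $X_i$, and $|X_i\setminus Y_i|\le2\xi n$.
\end{lem}

\begin{proof}
Put into $Y_i$ the vertices of $X_i$ that are tame in $X_i$. Put every other vertex that is tame in some part $X_i$ into one such $Y_i$. By Lemma~\ref{l:tame}, it remains to check that $G[Y_i]\in\mc T$.

Suppose that $Z\subseteq Y_i$ induces $K\in\mc K$. For each $j\ne i$, the set $X_j\setminus Z$ has a base of $\gamma n$ homogeneous sets of one type. Choose $H\notin\mc F$ with at most $k$ vertices that splits into an induced subgraph of $K$ and $l-1$ homogeneous sets of these types. As $Z$ is not cheap, each $X_j\setminus Z$ has a base of $\xi n$ sets of the right type with the edges to $Z$ that $H$ requires. Then (G3) gives an induced copy of $H$, a contradiction.
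\end{proof}

\begin{lem}\label{l:cheap}
Let $(1-\xi)n+k\le m\le n$ and $1\le z\le k$, and let $\mc G$ be a set of graphs on $[m-z]$. At most $2^{(\alpha-\delta)nz}|\mc G|$ graphs $G$ on $[m]$ have a generic partition with a cheap $z$-set $Z$ such that $G\setminus Z$, relabelled in order, lies in $\mc G$.
\end{lem}

\begin{proof}
Fix $G\setminus Z$. By Lemma~\ref{l:generic} there are $2^{o_\xi(n)}$ choices for the following data: the set $Z$, the graph $G[Z]$, the partition, a part other than $X_j$ in which each $v\in Z$ is tame, and the index, cell, type and pattern that make $Z$ cheap.

Let $v\in Z$ be tame in $X_i$. We claim that its neighborhood in $X_i\setminus Z$ can be chosen in at most $2^{\delta n/4}$ ways. Under (T1), it differs in at most $\eta n$ places from that of a vertex outside $Z$, and the claim holds for small $\eta$. Under (T2), fix a cover of all but $4^r$ vertices of $X_i\setminus Z$ by disjoint homogeneous $r$-sets. In all but $2\xi n$ of them, $v$ has fewer than $k$ neighbors or fewer than $k$ non-neighbors. This leaves $(2r^k)^{n/r}2^{o_\xi(n)}$ choices, which suffices for a large constant $r$.

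Next fix a base of $\gamma n$ sets of the given type in $S$. All but $\xi n$ of its members avoid the given pattern. So the edges between $Z$ and $X_j\setminus Z$ can be chosen in at most
\[
2^{z|X_j|+o_\xi(n)}\bigl(1-2^{-k^2}\bigr)^{\gamma n}\le 2^{z|X_j|-2k\delta n+o_\xi(n)}
\]
ways. Allow all choices for the remaining edges. By (G1), the total is at most $2^{z(\alpha+\delta/4)n-2k\delta n+o_\xi(n)}\le2^{(\alpha-\delta)nz}$.
\end{proof}

We measure the growth of $\mc F$ by the function
\[
g(n)=h(n)-(\alpha-\delta/2)n^2/2=\delta n^2/4+o(n^2).
\]

\begin{lem}\label{l:growth}
Fix $C\ge0$ and let $t=\lceil3C/\delta\rceil$. Let $n\to\infty$ through orders satisfying $g(n)\ge g(n-z)-Cn$ for all $1\le z\le k(t+1)$. Then almost every graph in $\mc F^n$ has a $(\mc T,l,c+kt)$-approximation. If $C=0$, almost every graph in $\mc F^n$ has a generic partition with no cheap set.
\end{lem}

\begin{proof}
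Keep $n$ fixed in the definition of a generic partition. For $i\ge0$, let $b_i(m)$ count the graphs in $\mc F^m$ with a generic partition but no $(\mc T,l,c+ki)$-approximation. Let $b_{-1}(m)=|\mc F^m|$. A graph counted by $b_i(m)$ has a cheap set $Z$ by Lemma~\ref{l:nocheap}, and deleting $Z$ gives a graph counted by $b_{i-1}(m-|Z|)$. Thus $b_i(m)\le\sum_{z=1}^k2^{(\alpha-\delta)nz}b_{i-1}(m-z)$ by Lemma~\ref{l:cheap}. Iterating, and then using the hypothesis,
\[
b_t(n)\le k^{t+1}\max_{t<z\le k(t+1)}2^{(\alpha-\delta)nz+h(n-z)}\le2^{h(n)-\delta(t+1)n/2+Cn+O(1)}=o(|\mc F^n|).
\]
For $t=0$ the same bound applies to all graphs with a cheap set. Lemma~\ref{l:generic} completes the proof.
\end{proof}

\subsection{The exceptional orders}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $d(m)=h(m)-h(m-1)-\alpha m$. Shearer's inequality, applied to the $m$ vertex-deleted subgraphs, gives $(m-2)h(m)\le m\,h(m-1)$; this observation is due to Bollob\'as and Thomason~\cite{BT}. By Theorem~\ref{t:ABBM}(i),
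\[
d(m)\le 2h(m)/m-\alpha m=O(m^{1-\eps}),\qquad \sum_{m\le N}d(m)\ge-O(N).
\]
So the negative terms of the last sum total $O(N^{2-\eps})$ in absolute value. If $g(m)<g(m-1)$, then $d(m)<-\delta m/2$. Hence this happens for $O(N^{1-\eps})$ values $m\in(N/2,N]$, and therefore for $O(N^{1-\eps})$ values $m\le N$. Let $E$ consist of those $n$ for which $(n-k,n]$ contains such a value. Lemma~\ref{l:growth} with $C=0$ proves the theorem, apart from (a) and (b).

Now assume (a) or (b). Given a large $n$, let $n_0$ maximize $g$ on $[n]$. Then $n_0=(1-o(1))n$, and Lemma~\ref{l:growth} applies to $n_0$ with $C=0$. We will show that
\begin{equation}\label{e:extend}
h(n)\ge h(n_0)+(\alpha-\delta/4)n(n-n_0)-cn-O(\log n).
\end{equation}
This gives $g(n)\ge g(n_0)+\delta n(n-n_0)/4-cn-O(\log n)$. If $c=0$, it forces $n=n_0$, and Lemma~\ref{l:growth} applies to $n$ with $C=0$. Otherwise the lemma applies with $C=c+1$. In both cases we are done.

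At least half of the graphs $G\in\mc F^{n_0}$ have a generic partition with no cheap set. For each of them take $(Y_1,\dots,Y_l)$ from Lemma~\ref{l:nocheap}, and shrink it so that the set $B$ of deleted vertices has size exactly $c$. After relabelling, the graphs $G\setminus B$ give at least $2^{h(n_0)-cn-O(\log n)}$ distinct members of $\mc P(\mc T,l)\cap\mc F$ on $[n_0-c]$. This family has coloring number $l$, so in case (a) its smoothness gives~\eqref{e:extend}.

In case (b), apply Lemma~\ref{l:good} to $G[Y_1]$, with $X=X_1\cap Y_1$ and $\eps=1/(6k^2)$. We get a cell $S$ with $|S|\ge(6k^2)^{-D}n_0/(2l)=6k\gamma n_0$. Fix a base on $S$ of at least $|S|/(3k)$ homogeneous sets of one type. Let $P$ be the set of vertices of $Y_1$ adjacent to most of $S$. Add $n-n_0+c$ new vertices to $G\setminus B$. They form a homogeneous set of the chosen type, their neighborhoods in $Y_1$ all equal $P$, and their neighborhoods in $Y_2\cup\dots\cup Y_l$ are arbitrary.

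We claim that the resulting graph lies in $\mc F$. Consider a set of at most $k$ of its vertices, let $W$ be the set of old vertices among them, and let $Z=W\setminus Y_1$. Let $S'$ be the cell of $X_1\setminus Z$ defined by the conditions that define $S$, together with the condition of having neighborhood $P\cap W$ in $W\cap Y_1$. It contains all but $|S|/(6k)$ vertices of $S$, and so at least $\gamma n_0$ members of our base. The set $Z$ is empty or not cheap, and its vertices are tame in parts other than $X_1$. So $S'$ contains a $k$-set of the chosen type, disjoint from $W$, with any prescribed edges to $Z$. Its vertices can stand in for the new vertices. Thus every induced subgraph on at most $k$ vertices also occurs in $G$, which proves the claim.

Since $|Y_1|\le(1/l+O(\xi))n_0$, each new vertex has at least $2^{(\alpha-\delta/4)n}$ possible neighborhoods. This gives~\eqref{e:extend}.
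\end{proof}

\section{Families with exceptional orders: Proof of Theorem~\ref{t:examples}}\label{s:examples}

In both examples there are orders just beyond which the family becomes much poorer. At slightly larger orders, a typical graph consists of a smaller rich graph and some padding that does not fit into the partition.

\subsection{An apex-free family}

We let the girth grow with the order, in the spirit of the oscillating families of~\cite{BBW}.

\begin{proof}[Proof of Theorem~\ref{t:examples}(i)]
There is an absolute constant $C$ such that, for each $g$ and all large even $m$, at least $2^{(3/2)m\log m-Cm}$ cubic graphs on $[m]$ have girth at least $g$~\cite{Bol}. Let $g_1=4$. Given $g_i$, let $n_i$ be a sufficiently large multiple of $4$, and put $g_{i+1}=2n_i+1$. Let $\mc F_i$ consist of the graphs with at most $n_i$ vertices that split into a stable set and a graph of maximum degree at most $3$ and girth at least $g_i$. Let $\mc F=\mc C\vee\bigcup_i\mc F_i$.

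The family $\mc F$ is hereditary and contains $\mc H(2,0)$. It contains neither $K_{1,4,4}$ nor $K_5$ minus an edge. These two graphs show that $\chi_c(\mc F)=2$ and that $K_{1,4}$ and $K_4$ are dangerous. Hence $\mc F$ is apex-free.

Let $r=\lfloor\frac14\log n_i\rfloor$ and $n=n_i+r$. Adding $K_r$ to the graphs in $\mc F_i$ gives
\[
h(\mc F,n)\ge n_i^2/4+\tfrac34n\log n-O(n).
\]
A graph in $\mc F^n$ with no $K_r$ is the disjoint union of a clique and a graph in some $\mc F_j$ with $j>i$. The latter splits into a stable set and a forest. The logarithm of the number of such graphs is at most
\[
\max_m\bigl(m(n-m)+m\log n\bigr)+O(n)\le n_i^2/4+\tfrac58n\log n+O(n).
\]
So almost every graph in $\mc F^n$ contains $K_r$. Any partition into two $K_4$-free parts must omit at least $r-6$ vertices of this clique.
\end{proof}

\subsection{A finitely generated family}

With finitely many forbidden graphs, the special orders can no longer be written into the definition. They have to be produced by local rules. The main step is the following.

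\begin{thm}\label{t:drop}
There is a finitely generated hereditary family $\mc T$, containing arbitrarily large graphs, with $h(\mc T,n)=O(n^{3/2}\log n)$ and such that, for infinitely many $N$,
\[
h(\mc T,n)-h(\mc T,N)\le
\begin{cases}
O(N\log N)&\text{if }N/2\le n\le N,\\
(n-N)N^{0.51}-N^{1.11}&\text{if }N<n\le2N.
\end{cases}
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:examples}(ii)]
Write $\mc T=\Forb(\mc K)$ with $\mc K$ finite. As $\chi_c(\mc T)=1$, Theorem~\ref{t:ABBM}(iii) gives a bigraph $J_*$ that no member of $\mc T$ contains. Let $\mc F_0=\mc P(\mc T,2)\vee\mc S$, and let $t$ be a large constant.

Let $K$ be a graph whose vertex set is the union of $t$ disjoint induced copies of members of $\mc K$. Add a clique or a stable set $I$ having one vertex for each non-empty subset of $V(K)$, with that subset as its neighborhood in $K$. We claim that the resulting graph $H$ is not in $\mc F_0$. It has no isolated vertex, so otherwise it has a $(\mc T,2)$-partition. One part contains half of $I$, and this part must meet each of the $t$ copies. Its vertices in $I$ show at least $2^{t-2}$ different neighborhoods on $t$ of its vertices in $K$. By the Sauer--Shelah lemma, this part contains $J_*$, a contradiction.

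Since $h(\mc F_0,n)=n^2/4+o(n^2)$, each $\mc H(s,3-s)$ contains a graph outside $\mc F_0$. Define $\mc F$ by forbidding one such graph for each $s$, together with the finitely many graphs $H$ above. Then $\mc F\supseteq\mc F_0$ and $\chi_c(\mc F)=2$. Every $K$ as above is dangerous, so every reduced graph lies in $\mc T$ after the deletion of $O(1)$ vertices.

Take $N$ as in Theorem~\ref{t:drop}, and let $r=\lceil N^{0.105}\rceil$ and $n=2N+r$. Using $r$ isolated vertices, we get $h(\mc F,n)\ge N^2+2h(\mc T,N)$. A graph on $[n]$ with a $(\red(\mc F),2,n^{1/10})$-approximation has a $(\mc T,2,r-1)$-approximation. Let its parts have sizes $n_1\ge n_2$. Then $n_1=N+s$ with $s\ge1$, and $n_1n_2\le N^2-s^2+O(rN)$. So the logarithm of the number of these graphs is at most the maximum of
\[
N^2-s^2+h(\mc T,n_1)+h(\mc T,n_2)+O(rN).
\]
If $s\ge N^{0.9}$, this is less than $N^2-N^{1.7}$. Otherwise, by Theorem~\ref{t:drop}, it is at most
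\[
N^2+2h(\mc T,N)-s^2+2sN^{0.51}-N^{1.11}+O(rN)\le h(\mc F,n)-N^{1.11}/2.\qedhere
\]
\end{proof}

The rest of the paper proves Theorem~\ref{t:drop}. A graph in $\mc T$ will consist of boundedly many modules. Within a module, the most numerous arrangement is one long chain of blocks, and breaking the chain costs $\Omega(n^{1.12})$ bits. If no chain is broken, the chains act as rulers from which each vertex reads a code. Distinct vertices must have distinct codes, and the number of codes is a step function, with very long steps, of the length of one ruler. Once $n$ exceeds this number, some chain must break.

\subsection{Sparse bigraphs and chains}

Throughout this subsection $n$ is large and all sets have at most $n$ elements. We use three families of bigraphs on $(A,B)$. The logarithms of their sizes, for $|A|=a$ and $|B|=b$, are denoted as follows.
\begin{itemize}
\item $\mu(a,b)$ counts the \emph{light} bigraphs, in which any two vertices of $A$ have at most three common neighbors.
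\item $\psi(a,b)$ counts the family $\mc B$ of bigraphs with no subgraph isomorphic to the $1$-subdivision of $K_{5,t_0}$. Here $t_0$ is a constant for which the extremal number of this subdivision is $\Theta(n^{7/5})$; it exists by a theorem of Conlon, Janzer and Lee~\cite{CJL}.
\item $\phi(a,b)$ counts the bigraphs of girth at least $8$.
\end{itemize}
Each of these functions $f$ is non-decreasing. By Shearer's inequality, $f(a,b)/a$ is non-increasing in $a$, and $f(a,b)/b$ is non-increasing in $b$. We often use that there are $2^{O(e\log n)}$ bigraphs with at most $e$ edges.

\begin{lem}\label{l:sparse}
\begin{itemize}
\item[(i)] A light bigraph has at most $a\sqrt{3b}+b$ edges. If $b\ge4\sqrt n$, then $\mu(a,b)\ge a\sqrt b/2$.
\item[(ii)] We have $\psi(x,x)=\Omega(x^{7/5})$, and $\psi(a,x)=O(ax^{2/5}\log n)$ for $x\le a$. If $a,b\ge x+z$, then
\[
\psi(a,b)\ge\psi(a,x)+\psi(x,b)+\psi(z,z)-O\bigl((x+z)x^{2/5}\log n\bigr).
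\]
\item[(iii)] We have $\phi(a,b)=O(n^{4/3}\log n)$. If $b\ge n^{0.999}$, then $\phi(a+1,b)\ge\phi(a,b)+n^{0.33}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first bound follows from $\sum_{v\in B}\binom{\deg v}2\le3\binom a2$. For the second, take a prime $q\in[\sqrt b/2,\sqrt b]$. Use all subgraphs of the incidence graph between $a$ polynomials of degree at most $3$ over $\mathbb F_q$ and the points of $\mathbb F_q^2$.

(ii) The first two bounds follow from the extremal number and $\psi(a,x)/a\le\psi(x,x)/x$. As $\mc B$ is closed under disjoint unions,
\[
\psi(a,b)\ge\psi(a-x-z,x)+\psi(x,b-x-z)+\psi(z,z).
\]
Now use $\psi(a-x-z,x)\ge(1-\frac{x+z}a)\psi(a,x)$ and the same bound with $b$ in place of $a$.

(iii) Graphs of girth at least $8$ have $O(n^{4/3})$ edges~\cite{BS}. For each prime $q$ there is a $(q+1)$-regular bigraph of girth $8$ with $q^3+q^2+q+1$ vertices on each side~\cite{Benson}. Hence $\phi(a,b)=\Omega(\min(a,b)b^{1/3})$, and so $\phi(a,b)\ge an^{0.331}$. The case $a=0$ is trivial. Otherwise at least half of the bigraphs counted have at least $\phi(a,b)/(3\log n)$ edges, and so a vertex in $A$ of degree at least $n^{0.331}/(3\log n)$. Split this vertex in two, dividing its edges in any way. This does not decrease the girth, and each result arises at most $n$ times.
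\end{proof}

Put $\theta=10^{-4}$. In a light bigraph on $(W,Q)$, call $C\subseteq Q$ a \emph{block} if no $1$-subdivision of $K_{102}$ has its branch vertices in $W$ and its other vertices in $C$. Subsets of blocks are blocks. The first assertion below is a one-sided form of a theorem of Conlon and Lee~\cite{CL}, and its proof is a simple case of Janzer's argument~\cite{Janzer}.

\begin{lem}\label{l:blocks}
Every block is incident with at most $n^{3/2-3\theta}$ edges. Every subset of $Q$ of size at least $n^{0.99}$ contains two disjoint blocks of size at least $n^{0.96}$.
\end{lem}

\begin{proof}
Suppose that $C$ is incident with more edges, and consider only these edges. By Lemma~\ref{l:sparse}(i), $O(\sqrt n)$ vertices of $C$ have degree above $n^{3/4}$, and they meet $O(n^{5/4})$ edges. Delete them. The set $S$ of vertices of $W$ that still have degree at least $\Delta=n^{1/2-3\theta}/4$ meets at least $n^{3/2-3\theta}/2$ edges, so $|S|=\Omega(n^{1-3\theta})$.

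If $S'\subseteq S$ and $|S'|\ge n^{0.9}$, then by convexity at least $|S'|^2\Delta^2/(4n)$ paths of length two have both ends in $S'$. By lightness, some $w\in S'$ has a common neighbor with each of at least $2|S'|n^{-7\theta}$ other vertices of $S'$. Starting with $S'=S$, choose $w_1,\dots,w_{102}$ in turn in this way. After choosing $w_i$, keep in $S'$ only the vertices that have a common neighbor with $w_i$. Also discard the $O(n^{3/4})$ vertices adjacent to a common neighbor of $w_i$ and an earlier $w_j$. The size of $S'$ stays above $n^{0.9}$. Any two $w_i$ have a common neighbor and no three do, so $C$ is not a block.

For the second assertion, retain each vertex of the subset with probability $n^{-0.02}$. By lightness there are $O(n^{102})$ subdivisions as above, and each survives with probability at most $n^{-0.02\binom{102}2}<n^{-103}$. So with high probability we retain a block of size at least $n^{0.97}/2$, which we split in half.
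\end{proof}

Put $d=2/\theta$. Consider partitions of $[n]$ into three \emph{reservoirs} $W_g$, for $g\in\mathbb Z_3$, and $3d+1$ \emph{modules}: the sets $Q_{g,j}$ for $g\in\mathbb Z_3$ and $j\in[d]$, and one further set $Q_*$. \emph{Group $g$} consists of $W_g$ and the $Q_{g,j}$, and group $0$ also includes $Q_*$. The \emph{main pairs} are the pairs $(W_g,W_{g+1})$ and the pairs $(W_g,Q)$ with $Q$ a module of group $g$.

A \emph{foundation} is such a partition together with a light bigraph on each main pair. It is \emph{dense} if each of these bigraphs has at least $n^{3/2-\theta}$ edges. Let $\Lambda$ be the maximum, over all partitions, of the sum of $\mu(|A|,|B|)$ over the main pairs $(A,B)$.

\begin{lem}\label{l:dense}
At most $2^{\Lambda-n^{1.45}}$ foundations on $[n]$ are not dense.
\end{lem}

\begin{proof}
There are $2^{O(n)}$ partitions, so it suffices to consider those whose sum is at least $\Lambda-n^{1.46}$. Fix one, and let $0<\kappa<\theta$ be a constant. We claim that a main pair $(A,B)$ with $|A|\ge n^{1-\kappa}$ has $\mu(|A|,|B|)\ge n^{3/2-3\kappa}$, and hence $|B|\ge n^{1-7\kappa}$.

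This follows from Lemma~\ref{l:sparse}(i) if $B$ is a largest set of the partition. Otherwise move $\lceil n^{1-3\kappa}\rceil$ vertices from a largest set to $B$. The other terms of the sum lose $O(n^{3/2-3\kappa}\log n)$ in total, while the term of $(A,B)$ becomes $\Omega(n^{3/2-5\kappa/2})$. The new sum is at most $\Lambda$, and the claim follows.

As $\Lambda=\Omega(n^{3/2})$, some reservoir has size at least $n^{1-\kappa}$ with $\kappa=\theta/200$. Applying the claim around the cycle of reservoirs, all three have size at least $n^{1-49\kappa}$. So every term is at least $n^{3/2-147\kappa}$. Requiring a main pair to have fewer than $n^{3/2-\theta}$ edges reduces its term to $O(n^{3/2-\theta}\log n)$, and the lemma follows.
\end{proof}

Fix a foundation and a module $Q$ of group $g$. A \emph{chain} in $Q$ is a sequence $(C_0,\dots,C_{\ell+1})$, with $\ell\ge0$, of disjoint and possibly empty blocks of $(W_g,Q)$. The blocks $C_1,\dots,C_\ell$ are \emph{inner}, and $I$ denotes their union. The other two are \emph{end blocks}. The \emph{value} of the chain is
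\[
\sum_{i=0}^{\ell}\psi(|C_i|,|C_{i+1}|)+\phi(|Q\setminus I|,|W_{g+1}|).
\]
It is always $O(n^{7/5}\log n)$. Let $V(Q)$ be the largest value of a chain in $Q$. The last term of the value penalizes every vertex placed in an inner block, and this makes small inner blocks unprofitable.

\begin{lem}\label{l:chains}
Let the foundation be dense. If a chain has $\ell\le n^\theta$, or has an inner block of size at most $n^{0.8}$, then its value is at most $V(Q)-\Omega(n^{1.12})$.
\end{lem}

\begin{proof}
Suppose first that $\ell\le n^\theta$. By Lemma~\ref{l:blocks}, the vertices of $Q$ outside the chain meet at least $n^{3/2-\theta}/2$ edges of $(W_g,Q)$, so there are $\Omega(n^{1-2\theta})$ of them. Append two blocks of size at least $n^{0.96}$. The value increases by $\Omega(n^{1.344})-O(n^{4/3}\log n)$, as required.

Put $\beta=n^{0.8}$ and $\lambda=n^{0.33}$, and call an inner block \emph{small} if its size is at most $\beta$. Density gives $|W_{g+1}|\ge n^{0.999}$. So each vertex removed from $I$ adds at least $\lambda$ to the last term of the value. Also $\psi(a,b)\le\max(a,b)\lambda/8$ whenever $\min(a,b)\le\beta$.

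While there are two or more small blocks, take a smallest one, of size $x$. If both its neighbors in the chain have size at least $x$, remove it. By Lemma~\ref{l:sparse}(ii) with $z=0$, the value rises by at least $x\lambda/2$. Otherwise one neighbor is an end block of size less than $x$. Remove that neighbor, so that our block becomes an end block. Again the value rises by at least $x\lambda/2$. We may therefore assume that there is exactly one small block, of size $x$.

Suppose that both its neighbors have size at least $\beta$, and remove it. If $x\ge n^{0.79}$, we gain $x\lambda/2=\Omega(n^{1.12})$. If $x<n^{0.79}$, Lemma~\ref{l:sparse}(ii) with $z=\lfloor\beta/2\rfloor$ gives a gain of $\Omega(n^{1.12})-O(n^{1.116}\log n)$.

Otherwise one neighbor is an end block of size less than $\beta$. If the other neighbor is an end block too, then $\ell=1$ and the first paragraph applies. If not, it is an inner block of size $m>\beta$. Remove the first neighbor and the small block, so that the block of size $m$ becomes an end block. We lose at most $m\lambda/4$ and gain at least $m\lambda>n^{1.13}$.
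\end{proof}

\subsection{Local rules}

Put $\rho=2d$ and $\sigma_p=\rho^{\rho^p}$, so that $\sigma_{p+1}=\sigma_p^{2d}$. We work with graphs in which every vertex has one of finitely many \emph{sorts}. Each reservoir is a sort. Each module has its own sorts $U$, $F$, $L_0$, $L_1$ and $R_a$ for $a\in\mathbb Z_{12}$, and we write $L=L_0\cup L_1$. The sorts $F$, $L_1$ and $R_a$ with $a$ odd are \emph{odd}. All other sorts are \emph{even}.

A \emph{model} is a sorted graph built as follows. Take a foundation, and in each module $Q$ take a chain for which $M(Q):=\lfloor\ell/12\rfloor>\sigma_1$. Give $C_0$ the sort $F$, and give each inner block $C_i$ the sort $R_{i-1}$. Give $C_{\ell+1}$ whichever of $L_0,L_1$ has parity opposite to that of $C_\ell$. The rest of $Q$ has sort $U$. To the edges of the foundation add the following, for each module $Q$ of each group $g$.
\begin{itemize}
\item[(M1)] Between $Q\setminus I$ and $W_{g+1}$, any bigraph of girth at least $8$.
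\item[(M2)] Between $C_i$ and $C_{i+1}$, the bipartite complement of any member of $\mc B$. These edges are called \emph{arcs} and are directed from $C_i$ to $C_{i+1}$.
\item[(M3)] An edge between $u\in R_a$ and $v\in R_{a+3}$ whenever the block of $u$ precedes that of $v$.
\end{itemize}
The $q$th \emph{storey} of $Q$ consists of the inner blocks $C_i$ with $12(q-1)<i\le12q$. To make a vertex $v$ \emph{point to} $q\in[M(Q)]$ in $Q$, join it to the vertices in storeys $q,q+1,\dots$ of $Q$ that have sort $R_0$ if $v$ is odd, or sort $R_1$ if $v$ is even. Let $M=M(Q_*)$, and define $p$ by $\sigma_p<M\le\sigma_{p+1}$. The remaining edges are these.
\begin{itemize}
\item[(M4)] In storey $q$ of $Q_*$, the vertices of sort $R_5$ point to $\min(\rho q,M)$ in $Q_*$, and those of sort $R_7$ point to $\min(\rho^q,M)$ in $Q_*$.
\item[(M5)] For each $Q\ne Q_*$ choose a function $\tau_Q$ with values in $[\sigma_p]$. The vertices of sort $R_3$ in storey $q$ of $Q$ point to $\tau_Q(q)$ in $Q_*$.
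\item[(M6)] Each vertex of group $g$ points to some $q_j$ in $Q_{g+1,j}$, for every $j\in[d]$. Its \emph{code} is $(\tau_{Q_{g+1,j}}(q_j))_{j\in[d]}$. We require all vertices of the model to have distinct codes.
\end{itemize}
No sort contains an edge, and each pair of sorts is used by at most one of the foundation and (M1)--(M6). Only the foundation and (M1) join sorts of equal parity, so there is no $K_{4,4}$ between two such sorts.

Let $k_0$ be a sufficiently large constant. Let $\mc D$ be the class of sorted graphs in which every set of at most $k_0$ vertices \emph{embeds} in a model, as an induced subgraph and with its sorts preserved. Thus a statement about boundedly many vertices that holds in all models also holds in $\mc D$. We call this \emph{locality}. None of the bounds in our uses of locality depends on $k_0$.

From $G\in\mc D$ form an unsorted graph by making each odd sort a clique and complementing the edges between every two distinct even sorts. Let $\mc T$ be the hereditary family of all graphs obtained in this way. Since $G$ can be recovered from its image and its sorts,
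\begin{equation}\label{e:sorts}
h(\mc T,n)=h(\mc D,n)+O(n).
\end{equation}
The next lemma is a sunflower argument of the kind used by Gy\'arf\'as~\cite{Gya} for generalized split graphs.

\begin{lem}\label{l:finite}
The family $\mc T$ is finitely generated.
\end{lem}

\begin{proof}
Call an assignment of sorts to a graph \emph{valid} if it shows that the graph lies in $\mc T$. Validity can be checked on sets of at most $k_0$ vertices. Under a valid assignment every sort is homogeneous. Conversely, every homogeneous set has all but $O(1)$ of its vertices in one sort. Indeed, a stable set meets each odd sort at most once and cannot meet two even sorts in four vertices each, and the same holds for cliques with the parities exchanged.

Let $H$ be a large graph such that each $H\setminus v$ has a valid assignment $s_v$. We show that $H\in\mc T$. Fix a vertex $v_0$. For each $v\ne v_0$ there are a map $f_v$ from sorts to sorts, and a set $D_v\ni v,v_0$ of bounded size, such that $s_v=f_v\circ s_{v_0}$ outside $D_v$. By the sunflower lemma and pigeonhole, there are $k_0+1$ vertices $v$ with the same map $f$ whose sets $D_v$ form a sunflower, with a kernel $D$ containing none of these vertices, and whose assignments $s_v$ agree on $D$. Use this common assignment on $D$ and $f\circ s_{v_0}$ elsewhere. Any $k_0$ vertices miss some petal $D_v\setminus D$, and on them our assignment agrees with $s_v$. So it is valid.
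\end{proof}

Let $G\in\mc D^n$. By locality, its sorts and main pairs form a foundation, (M1) holds with $I=\bigcup_aR_a$, and pairs of sorts that are unused in models carry no edges. Each pair of sorts used in (M3)--(M6) carries a bigraph with nested neighborhoods, as this is a condition on four vertices. There are $2^{O(n\log n)}$ such bigraphs. Arcs and their directions can be recognized from the sorts.

For $u\in R_a$ and $v\in R_{a+3}$ in one module, write $u\prec v$ if they are adjacent and $v\prec u$ otherwise. For each $a$ this bipartite tournament has no directed $4$-cycle, so it is acyclic. A directed path of $3$ or $9$ arcs from $u$ to $v$ within $I$ forces $u\prec v$. Hence the arcs contain no directed cycle. Call a module \emph{closed} if it has a directed path from $F$ to $L$.

\begin{lem}\label{l:recover}
Each module of $G\in\mc D^n$ has a chain with $\ell=O(n)$ whose inner blocks have union $I$, and subsets $C_i^+,C_i^-\subseteq C_i$, with the following property. The non-arcs between $C_i^+$ and $C_{i+1}^-$ form a member of $\mc B$ for each $i$, and only $O(n)$ arcs of the module lie outside these pairs. If the module is not closed, the chain can be chosen to have an empty inner block.
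\end{lem}

\begin{proof}
First suppose that $x_0x_1\dots x_{\ell+1}$ is a directed path from $F$ to $L$. Put $C_0=F$ and $C_{\ell+1}=L$. Given $v\in R_a$, list $x_0$, the vertices of the path in $R_{a+3}$, and $x_{\ell+1}$, with the convention $x_0\prec v\prec x_{\ell+1}$. Choose consecutive entries with $x_j\prec v\prec x_{j'}$. Then $j'-j\le12$. Whenever $v,x_j,\dots,x_{j'}$ embed in a model, $v$ lies in the block of the unique $x_i\in R_a$ with $j<i<j'$. Put $v$ into $C_i$.

If $i<i'$ and $x_i,x_{i'}$ have the same sort, then $x_i\prec x_{i+3}\prec x_{i'}$ by acyclicity. So they lie in different blocks of any model in which these three vertices embed. Locality now shows that every $C_i$ is a block, that every arc leaving $C_i$ ends in $C_{i+1}$, and that the non-arcs between $C_i$ and $C_{i+1}$ form a member of $\mc B$. Take $C_i^\pm=C_i$.

Now let the module $Q$ not be closed. Call two vertices of $Q\setminus U$ \emph{related} if they have a common in-neighbor or a common out-neighbor, or both lie in $F$, or both lie in $L$. Related vertices have the same sort, and in a model they lie in the same block. Call the components of this relation \emph{classes}. Choose $s$ so that no member of $\mc B$ contains $K_{s,s}$.

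Classes have diameter less than $3s$. Indeed, suppose that $u_0\dots u_{3s}$ is a shortest path of the relation. By symmetry, we may assume that $s$ of its steps are witnessed by common out-neighbors. Each witness receives arcs from only two of the $u_i$. So some $s$ of the $u_i$ send no arc to these $s$ witnesses, which is impossible in a model. Locality therefore shows that each class $C$ is a block, and that
\begin{itemize}
\item[($*$)] the non-arcs between $C$ and the set of all its out-neighbors form a member of $\mc B$, and the same holds for its in-neighbors.
\end{itemize}

For classes $C,C'$, write $C\to C'$ if the arcs from $C$ to $C'$ meet at least $3s$ vertices of each. The out-neighbors of a vertex lie in one class, and so do its in-neighbors. So the pairs of classes without $C\to C'$ carry at most $6sn$ arcs in total.

If $C\to C'$, then by ($*$) fewer than $s$ vertices of $C$ have no out-neighbor in $C'$, and fewer than $s$ vertices of $C'$ have no in-neighbor in $C$. So each class has at most one successor and at most one predecessor. Moreover, any $2s$ vertices of $C$ include $s$ in-neighbors of $C'$, and so by ($*$) they have at least $2s$ out-neighbors in $C'$. Thus every directed walk of classes lifts to a directed walk of arcs.

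It follows that the classes form disjoint directed paths, none of which leads from $F$ to $L$. Concatenate these paths, separated by empty blocks, starting with $F$ and ending with $L$ (either of which may be empty). When $C_i\to C_{i+1}$, let $C_i^+$ and $C_{i+1}^-$ be the sets of vertices met by the arcs between them. Let all other $C_i^\pm$ be empty.
\end{proof}

\begin{lem}\label{l:capacity}
If every module of $G\in\mc D^n$ is closed and $n\le\sigma_{p+1}$, then $n\le\sigma_p^d$.
\end{lem}

\begin{proof}
In each module $Q$ fix a directed path $x_0\dots x_{\ell+1}$ from $F$ to $L$. Put $M(Q)=\lfloor\ell/12\rfloor$, and call $x_{12q-11},\dots,x_{12q}$ the $q$th \emph{segment}. We have $M(Q)>\sigma_1$, since otherwise the whole path would embed in a model. When a subpath embeds in a model, consecutive segments go to consecutive storeys. The first segment goes to the first storey if the subpath includes $x_0$. Segment $M(Q)$ goes to the last complete storey if the subpath includes $x_{\ell+1}$.

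Let $v$ have a sort that points into $Q$ in models, and let $y_q$ be the vertex of segment $q$ with the relevant sort $R_0$ or $R_1$. By locality, $v$ is adjacent to $y_{M(Q)}$, and adjacency to $y_q$ implies adjacency to $y_{q+1}$. The \emph{position} of $v$ in $Q$ is the least $q$ such that $v$ is adjacent to $y_q$. Embed $v$ together with the part of the path within distance $24$ of segment $q$. Then $v$ has position $q$ if and only if its image points to the storey containing that segment. This lets us transfer statements about boundedly many positions from models to $G$.

Let $M=M(Q_*)$, and let $f_1(q)$ and $f_2(q)$ be the positions in $Q_*$ of the vertices of sorts $R_5$ and $R_7$ in segment $q$ of $Q_*$. Each of the identities
\[
f_1(1)=f_2(1)=\rho,\qquad f_1(q+1)=\min(f_1(q)+\rho,M),\qquad f_2(q+1)=f_1(f_2(q))
\]
holds in models and involves boundedly many segments. So they hold in $G$, and $f_2(q)=\min(\rho^q,M)$.

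For $Q\ne Q_*$, let $\tau_Q(q)$ be the position in $Q_*$ of the vertex of sort $R_3$ in segment $q$ of $Q$. We claim that $\tau_Q(q)\le\sigma_p$. This is clear if $M\le\sigma_p$. Otherwise $\sigma_p<M\le n\le\sigma_{p+1}$, so
\[
\sigma_p=f_2(f_2(p))<M=f_2(f_2(p+1)).
\]
In a model, the relation $f_2(f_2(i))<M=f_2(f_2(i+1))$ says that $\sigma_i<M\le\sigma_{i+1}$. By (M5), it forces every value of $\tau_Q$ to be at most $f_2(f_2(i))$. This implication also involves boundedly many segments, and the claim follows.

Define the code of each vertex of $G$ as in (M6), using positions. It lies in $[\sigma_p]^d$. Two vertices with the same code would embed, together with $O(d)$ short subpaths, as two vertices of a model with the same code. So the codes are distinct.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{t:drop}]
The family $\mc T$ is finitely generated by Lemma~\ref{l:finite}. For a foundation $\Phi$ let $V(\Phi)=\sum_QV(Q)$, and let $Z(n)$ be the sum of $2^{V(\Phi)}$ over the dense foundations on $[n]$.

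We first compare $Z(n)$ with a function whose growth is easy to control. A \emph{layout} on $[n]$ is a partition into reservoirs and modules, together with a sequence $(C_0,\dots,C_{\ell+1})$ of disjoint sets in each module. A \emph{filling} of a layout consists of a foundation with this partition in which the sequences are chains, bigraphs as in (M1), and a member of $\mc B$ between each $C_i$ and $C_{i+1}$. Let $2^{h_0(n)}$ be the largest number of fillings of a layout. Then $\Lambda\le h_0(n)=O(n^{3/2}\log n)$.

Adding an isolated vertex to a reservoir shows that $h_0$ is non-decreasing. The restriction of a filling to a set of vertices is a filling of the restricted layout. So for $N\le n\le2N$, Shearer's inequality gives
\begin{equation}\label{e:lip}
h_0(n)\le\frac{n(n-1)}{N(N-1)}\,h_0(N)\le h_0(N)+(n-N)N^{0.51}.
\end{equation}

By Lemma~\ref{l:dense}, the sum of $2^{V(\Phi)}$ over the foundations that are not dense is at most $2^{\Lambda-n^{1.44}}$. By Lemma~\ref{l:chains}, optimal chains in a dense foundation have no empty inner block, so they give rise to only $2^{O(n\log n)}$ layouts. Hence
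\begin{equation}\label{e:Z}
h_0(n)-1\le\log Z(n)\le h_0(n)+O(n\log n).
\end{equation}

Now fix the foundation of a graph in $\mc D^n$. There are $2^{O(n\log n)}$ choices for its sorts, for the bigraphs with nested neighborhoods, and for the chains, subsets and exceptional arcs in Lemma~\ref{l:recover}. The logarithm of the number of choices for the remaining edges is at most the sum of the values of these chains. Therefore
\begin{equation}\label{e:upper}
h(\mc D,n)\le h_0(n)+O(n\log n).
\end{equation}

Let $N=\sigma_p^d$ with $p$ large, so that $\sigma_{p+1}=N^2$. If $N<n\le2N$, then by Lemma~\ref{l:capacity} some module is not closed, and its chain has an empty inner block. By Lemma~\ref{l:chains}, the same count now gives
\begin{equation}\label{e:broken}
h(\mc D,n)\le h_0(n)-\Omega(n^{1.12})\qquad(N<n\le2N).
\end{equation}

Finally, take a dense foundation $\Phi$ on $[N]$ and an optimal chain in each module. By Lemma~\ref{l:chains},
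\[
\sigma_p=N^{\theta/2}<M(Q)\le N<\sigma_{p+1}
\]
for every module $Q$. We may therefore take $\tau_Q(q)=\min(q,\sigma_p)$ and give the $N$ vertices distinct codes in $[\sigma_p]^d$. The choices in (M1) and (M2) then yield $2^{V(\Phi)}$ different models. Thus $|\mc D^N|\ge Z(N)$, and $h(\mc D,N)\ge h_0(N)-1$ by~\eqref{e:Z}. Together with \eqref{e:sorts}, \eqref{e:lip}, \eqref{e:upper} and~\eqref{e:broken}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} 101 (2011), 85--110; arXiv:0905.1942.
\bibitem{BBS} J. Balogh, B. Bollob\'as and M. Simonovits, The typical structure of graphs without given excluded subgraphs, \emph{Random Structures Algorithms} 34 (2009), 305--318.
\bibitem{BBW} J. Balogh, B. Bollob\'as and D. Weinreich, The penultimate rate of growth for graph properties, \emph{European J. Combin.} 22 (2001), 277--289.
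\bibitem{Benson} C. T. Benson, Minimal regular graphs of girths eight and twelve, \emph{Canad. J. Math.} 18 (1966), 1091--1094.
\bibitem{Bol} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{BT} B. Bollob\'as and A. Thomason, Projections of bodies and hereditary properties of hypergraphs, \emph{Bull. London Math. Soc.} 27 (1995), 417--424.
\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.
\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021), 465--494.
\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021), 9122--9145.
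\bibitem{EKR} P. Erd\H{o}s, D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Tomo II, Rome, 1976, 19--27.
\bibitem{Gya} A. Gy\'arf\'as, Generalized split graphs and Ramsey numbers, \emph{J. Combin. Theory Ser. A} 81 (1998), 255--261.
\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.
\bibitem{Janzer} O. Janzer, Improved bounds for the extremal number of subdivisions, \emph{Electron. J. Combin.} 26 (2019), P3.3.
\bibitem{MS} M. Malliaris and S. Shelah, Regularity lemmas for stable graphs, \emph{Trans. Amer. Math. Soc.} 366 (2014), 1551--1585.
\bibitem{NY1} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.
\bibitem{Reed} B. Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.
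\end{thebibliography}

\end{document}
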